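\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill $\diamond$ \medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Immersion of transitive tournaments in digraphs with linear minimum outdegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that minimum outdegree $200k$ forces a simple digraph to contain an immersion of the transitive tournament on $k$ vertices. This is best possible up to the constant. It improves a theorem of Lochet and confirms a conjecture of Gir\~ao and Letzter.
\end{abstract}

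Digraphs in this note are finite and loopless, and paths and trails are directed. A digraph has \textit{multiplicity} at most $m$ if no ordered pair of vertices is joined by more than $m$ arcs. It is \textit{simple} if this holds with $m=1$, so a simple digraph may have cycles of length two. An \textit{immersion} of $H$ in $D$ consists of distinct \textit{branch vertices} of $D$, one for each vertex of $H$, and of pairwise arc-disjoint paths, one for each arc of $H$, running between the corresponding branch vertices. It is a \textit{subdivision} if no internal vertex of a path is a branch vertex or lies on another path. We write $TT_k$ for the transitive tournament on $k$ vertices.

By a classical theorem of Mader \cite{Mader67}, graphs of large minimum degree contain subdivisions of large cliques. For digraphs this fails badly: large minimum in- and outdegree do not even force an immersion of the complete digraph on three vertices \cite{Thomassen,Mader85,Devos}. Mader proposed transitive tournaments as the right substitute for cliques.

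\begin{conjecture}[\cite{Mader85}]
For each $k$, all simple digraphs of sufficiently large minimum outdegree contain a subdivision of $TT_k$.
\end{conjecture}

To our knowledge this is still open. DeVos, McDonald, Mohar and Scheide \cite{Devos} conjectured the corresponding statement for immersions, and Lochet \cite{Lochet} proved it. He deduced it from the following result, in which $F(k,l)$ is the path on $k$ vertices with every arc repeated $l$ times.

\begin{theorem}[\cite{Lochet}]\label{thm:lochet}
Let $k\ge 1$ and $l\ge 2$. If $D$ has multiplicity at most $kl$ and minimum outdegree greater than $2k^3l^2$, then $D$ contains an immersion of $F(k,l)$.
\end{theorem}

Let $h(k)$ be the least minimum outdegree which forces an immersion of $TT_k$ in a simple digraph. The best upper bound that we know of is $h(k)=O(k^3)$, which is attributed to Lochet's proof in \cite{GL,Letzter}. Linear bounds are known for clique immersions in undirected graphs \cite{DDF,GLW}, for eulerian digraphs \cite{GL} and for tournaments \cite{GH}. Gir\~ao and Letzter conjectured that a linear bound holds in general, and the problem is raised again in \cite{GH,Letzter}.

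\begin{conjecture}[\cite{GL}]\label{conj:linear}
There is a constant $C$ such that $h(k)\le Ck$ for all $k\geq 1$.
\end{conjecture}

We prove this conjecture in a form which allows parallel arcs. Let $TT_k^m$ be obtained from $TT_k$ by repeating every arc $m$ times.

\begin{theorem}\label{thm:main}
For all $k,m\ge 1$, every digraph with multiplicity at most $m$ and minimum outdegree at least $200km$ contains an immersion of $TT_k^m$.
\end{theorem}

The case $m=1$ is Conjecture~\ref{conj:linear}. The case $m=kl$ replaces the bound $2k^3l^2$ of Theorem~\ref{thm:lochet} by $200k^2l$. Both bounds have the right order of magnitude, since the complete digraph on $k-1$ vertices with every arc repeated $m$ times has outdegree $(k-2)m$. We have not optimised the constant.

Two ideas in the proof come from \cite{Lochet}. One is to average over the private parts of a minimal cover (Claim~\ref{cl:receive}). The other is to replace pieces of paths by arcs while keeping the multiplicity bounded (Claim~\ref{cl:send}). Claim~\ref{cl:lovasz} adapts Lov\'asz's proof \cite{Lovasz} of Edmonds' branching theorem. The only results we use are Menger's theorem and the max-flow min-cut theorem.

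\begin{proof}
We may assume that $k\ge 2$. Let $D$ be a digraph as in the statement and put $p=km$. We choose the branch vertices $x_1,\dots,x_k$ one at a time, and send $m$ trails from each new one to each earlier one. The point is to do this at a cost of only $O(m)$ in the outdegree, while keeping the earlier branch vertices well accessible. The part of $D$ that is still available is recorded in the following structure.

A \textit{network} is a digraph $N$ on a set $V\cup\{0,1,\dots,k\}$, together with an integer \textit{capacity} $w(v)$ for each $v\in V$ and a partition of $V$ into \textit{full vertices} and \textit{relays}. The elements $0,\dots,k$ are called \textit{labels} and have no outgoing arcs. An arc entering a label is an \textit{exit}, and it is \textit{idle} if the label is $0$. (An exit to $i\geq 1$ will stand for a trail to $x_i$.) We write $K=K(N)$ for the number of exits. A relay $v$ has exactly $w(v)$ outgoing arcs, all of them exits. The \textit{defect} of a full vertex $v$ is $\max\{0,\,w(v)+150p-d^+(v)\}$, and the defect of a set, or of $N$, is the sum of the defects of its full vertices. We require that
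\begin{itemize}
\item $|V|\ge 4k$ and $K<96kp$;
\item $24p\le w(v)\le 55p$ for all $v\in V$, and $N$ has defect at most $11p$;
\item the subdigraph induced by $V$ has multiplicity at most $15m$.
\end{itemize}
A network $N'$ is \textit{derived} from $N$ if $V(N')\subseteq V(N)$, its full vertices are full in $N$, and its arcs other than the idle exits are represented by arc-disjoint trails of $N$ with the same ends. This relation is transitive.

Let $e(v,A)$ be the number of arcs from $v$ to $A$. For $B\subseteq V$, let $\overline B$ be the set of all vertices and labels not in $B$, and put
\[
w(B)=\sum_{v\in B}w(v),\qquad g(B)=\sum_{v\in B}\min\{w(v),\,e(v,\overline B)\}.
\]
A vertex $v\in B$ is \textit{saturated} in $B$ if $e(v,\overline B)\ge w(v)$. We write $B^\circ$ for the set of the other vertices of $B$; they are all full. Call $B$ \textit{large} if $|B|\ge 4k$. A full vertex $v$ has outdegree at least $2w(v)+84p$, and sends fewer than $60p$ arcs to any set which is not large. Therefore
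\begin{equation}\label{eq:large}
\text{if $e(v,\overline B)\le 2w(v)$ for some full vertex $v$, then $B$ is large.}
\end{equation}
In particular $g(B)=w(B)$ when $B$ is not large. When $B$ is large, $w(B)\ge 96kp>K$.

A network is \textit{linked} if $g(B)\ge K$ for every large set $B$. In that case $g(B)\ge\min\{K,w(B)\}$ for all $B$. Moreover no vertex $v$ has more than $w(v)$ exits, because $g(V)\geq K$. A linked network remains linked when we delete an exit, lowering the capacity of its tail by one if the tail is a relay. A network is \textit{sound} if it is linked, its defect is at most $10p$, its full vertices have capacity at least $35p$, and its relays have capacity at least $25p$.

The \textit{split digraph} of $N$ is obtained by replacing each $v\in V$ by two nodes $v^-,v^+$ and $w(v)$ \textit{inner arcs} from $v^-$ to $v^+$. The arcs entering $v$ now enter $v^-$, and those leaving $v$ now leave $v^+$. If $X$ is a set of nodes containing no label and $B=\{v: v^-\in X\}$, then at least $g(B)$ arcs leave $X$. So Menger's theorem gives the following when $N$ is linked. For every integer function $s$ on $V$ with $0\le s\le w$ and $s(V)=K$, there are $K$ arc-disjoint paths ending with the $K$ exits, such that each $v\in V$ is the first vertex of $s(v)$ of them and lies on at most $w(v)$ of them. We call this a \textit{routing of $s$}. If $B$ is large, we can take $s$ supported on $B$ and shorten each path so that it meets $B$ only in its first vertex. We call the result a \textit{routing from $B$}.

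Now let $B$ be a large set such that $g(B)\le g(A)$ for all large $A\subseteq B$. We define the \textit{restriction} $N[B]$, with vertex set $B$ and the same capacities, as follows. A vertex of $B^\circ$ remains full and keeps its arcs into $B$, while each of its arcs into $\overline B$ becomes an exit. A saturated vertex $z$ loses its outgoing arcs and becomes a relay with $w(z)$ exits. The function $g$ is unchanged on subsets of $B$, and there are $g(B)$ exits. So $N[B]$ is linked, however its exits are labelled. A routing from $B$ provides labels and representing trails for $K$ of these exits: a path starting in $B^\circ$ represents the exit which came from its first arc, and the paths starting at a saturated vertex represent distinct exits at that vertex.

Our first claim finds the next branch vertex.

\begin{claim}\label{cl:receive}
Let $N$ be a sound network with $K\le 72kp$ exits. There is a sound network derived from $N$, with the same number of exits to each label and with unchanged capacities on its full vertices, which has a full vertex $x$ such that $g(B)\ge K+5p$ for every large set $B$ not containing $x$.
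\end{claim}

\begin{proofclaim}
Among the networks having all these properties except possibly the existence of $x$, take one with the fewest full vertices, and call it $N$ again. Put $\sigma(B)=g(B)-K$. Suppose that every full vertex $y$ is avoided by a large set $B_y$ with $\sigma(B_y)<5p$. The intersection of all these sets consists of relays, so its total capacity is at most $K$. Let $Y$ be a minimal set of full vertices such that $P=\bigcap_{y\in Y}B_y$ satisfies $w(P)\le K$, and put
\[
n=|Y|,\qquad \delta=K-w(P),\qquad P_y=\bigcap_{z\in Y\setminus\{y\}}B_z\quad(y\in Y).
\]
Then $P$ is not large, $n\ge 2$, and any two of the sets $P_y$ intersect exactly in $P$. By minimality $w(P_y)>K$, and hence $\sigma(P_y)\ge 0$. We shall prove that
\begin{equation}\label{eq:average}
\sum_{y\in Y}\sigma(P_y)+(n-2)\delta\ \le\ \sum_{y\in Y}\sigma(B_y)\ <\ 5pn .
\end{equation}

Fix $y_0\in Y$. Choose an integer function $0\le s\le w$ which equals $w$ on $P$, has total $\delta$ on $P_{y_0}\setminus P$, and vanishes elsewhere. Let $\Phi$ be the arc set of a routing of $s$. Every $v\in P$ is the tail of exactly $w(v)$ arcs of $\Phi$ and the head of none. Let $\varphi(v,A)$ count the arcs from $v$ to $A$ which are in $\Phi$, and let $e'(v,A)$ count those which are not. For $v\in B$ put
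\[
\gamma(v,B)=\min\{w(v)-\varphi(v,\overline B),\ e'(v,\overline B)\}\ \ge 0 .
\]
If $\iota(B)$ arcs of $\Phi$ enter $B$, then $\iota(B)+s(B)$ of them leave $B$, so
\[
g(B)-s(B)=\iota(B)+\sum_{v\in B}\gamma(v,B).
\]
We show that the sum of the right-hand side over the sets $P_y$ is at most its sum over the sets $B_y$.

An arc of $\Phi$ entering $P_y$ has its head in $P_y\setminus P$, which determines $y$, and it enters some $B_z$. This takes care of the terms $\iota$. Next, for $v\in P_y$ we have
\begin{equation}\label{eq:subadd}
\gamma(v,P_y)\le\sum_{z\in Y\setminus\{y\}}\gamma(v,B_z).
\end{equation}
Indeed, if some term on the right equals $w(v)-\varphi(v,\overline{B_z})$, then it alone is at least $w(v)-\varphi(v,\overline{P_y})$. Otherwise the right-hand side is at least $e'(v,\overline{P_y})$. A vertex outside $P$ lies in at most one $P_y$, so \eqref{eq:subadd} takes care of it.

It remains to show that $\sum_y\gamma(v,P_y)\le\sum_y\gamma(v,B_y)$ for $v\in P$. For such a vertex $w(v)-\varphi(v,\overline B)=\varphi(v,B)$, and so $\gamma(v,P_y)\le\varphi(v,P_y\setminus P)$. Suppose first that $\gamma(v,B_y)=\varphi(v,B_y)$ for some $y$. Then
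\[
\sum_{z\ne y}\gamma(v,P_z)\le\sum_{z\neq y}\varphi(v,P_z\setminus P)\le\varphi(v,B_y)=\gamma(v,B_y),
\]
and adding \eqref{eq:subadd} gives what we want. If there is no such $y$, then $v$ is not a relay, and $\gamma(v,B_y)=e'(v,\overline{B_y})$ for all $y$. By \eqref{eq:large} we have $e(v,\overline P)>2w(v)$, whence
\[
\sum_y\gamma(v,B_y)\ge e'(v,\overline P)\ge w(v)\ge\sum_y\varphi(v,P_y\setminus P)\geq \sum_y\gamma(v,P_y).
\]
Thus $\sum_y(g(P_y)-s(P_y))\le\sum_y(g(B_y)-s(B_y))$. Since $\sum_y s(P_y)=nK-(n-1)\delta$ and $\sum_y s(B_y)=nK-\delta$, this proves \eqref{eq:average}.

The sets $P_y^\circ$ are pairwise disjoint, because a vertex $v$ in two of them would satisfy $e(v,\overline P)<2w(v)$, contrary to \eqref{eq:large}. So by \eqref{eq:average} there is a $y$ for which $\sigma(P_y)$ and the defect of $P_y^\circ$ add up to less than $5p+10p/n\le 10p$. This set $P_y$ is large. If $n=2$, it is one of the sets $B_z$. If $n\ge3$, then $\delta<15p$ by \eqref{eq:average}, and were $P_y$ not large we would have $g(P_y)=w(P_y)\ge K-\delta+25p>K+10p$.

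Take a large set $B\subseteq P_y$ with $g(B)$ minimum. Then $\sigma(B)\le\sigma(P_y)$ and $B^\circ\subseteq P_y^\circ$. Label $K$ exits of $N[B]$ by a routing from $B$, and delete the other $\sigma(B)$ exits, lowering the capacities of relays accordingly. The resulting network is linked and has defect less than $10p$. A relay of $N$ in $B$ keeps its capacity, because each of its exits is by itself a path of the routing. A new relay has capacity at least $35p-10p$. So this network is sound. It has fewer full vertices than $N$, since $B$ avoids a vertex of $Y$. This is a contradiction.
\end{proofclaim}

The second claim removes one path at a cost of one unit of connectivity. It gives no control over the vertices used, so we shall apply it only to a part of the network that is about to be discarded.

\begin{claim}\label{cl:lovasz}
Let $H$ be a digraph on a set $U$ together with the labels, which have no outgoing arcs. Suppose that $H$ has $K$ exits, give the vertices of $U$ capacities in $\mathbb N\cup\{\infty\}$, and define $g$ as before. Call a vertex \emph{active} if it has an outgoing arc which is not an exit. Let $\mathcal L$ be a non-empty family of subsets of $U$, closed under taking supersets, such that
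\begin{itemize}
\item[(a)] $g(A)\ge K$ for all $A\in\mathcal L$;
\item[(b)] $A\in\mathcal L$ whenever $A$ contains an active vertex $v$ with $e(v,\overline A)\le 2w(v)$.
\end{itemize}
Then for every active vertex $u$ and every exit $f$, there is a path from $u$ with last arc $f$ after whose deletion $g(A)\ge K-1$ for all $A\in\mathcal L$. (Only the arcs of the path are deleted, and the capacities are unchanged.)
\end{claim}

\begin{proofclaim}
Let $T$ be a maximal in-tree, rooted at the head of $f$ and having $f$ as its only exit, such that the function $g'$ of $H-A(T)$ is at least $K-1$ on $\mathcal L$. The arc $f$ alone is such a tree. Let $W$ be the set of vertices of $T$ in $U$. It suffices to show that $u\in W$, so suppose not. Note that the vertices outside $W$ have lost no outgoing arc.

Call a pair $(A,v)$ \textit{critical} if $A\in\mathcal L$, $g'(A)=K-1$, and $v\in A\setminus W$ is an active vertex with $e(v,\overline A)\le w(v)$. The pair $(U,u)$ is critical, since $g(U)\ge K$ implies that $u$ has at most $w(u)$ exits. Take a critical pair $(A,v)$ with $A$ minimal.

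We may assume that there is an arc $vy$ with $y\in A\cap W$. Indeed, if there is none, then $A\setminus W\in\mathcal L$ by (b), so $g'(A\setminus W)=g(A\setminus W)>g'(A)$. Some vertex $v'\in A\setminus W$ then contributes more to $g'(A\setminus W)$ than to $g'(A)$. It has an arc into $A\cap W$ and satisfies $e(v',\overline A)<w(v')$, so we can replace $v$ by $v'$.

As $vy$ cannot be added to $T$, there is a critical pair $(A',v)$ with $y\notin A'$. By (b), $A\cap A'\in\mathcal L$. The contribution of any one vertex to $g'$ is a submodular set function, so
\[
2(K-1)\le g'(A\cap A')+g'(A\cup A')\le g'(A)+g'(A')=2(K-1).
\]
Hence $g'(A\cap A')=K-1$, and equality holds in the submodular inequality of each vertex. For $v$ this says that
\[
\min\{w(v),e(v,\overline{A\cap A'})\}+\min\{w(v),e(v,\overline{A\cup A'})\}
=e(v,\overline{A\cap A'})+e(v,\overline{A\cup A'}).
\]
So $(A\cap A',v)$ is critical, contradicting the minimality of $A$.
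\end{proofclaim}

The third claim joins the new branch vertex to the earlier ones. We try to send the trails so that each vertex is used only $O(m)$ times and the network remains linked. Whenever this is blocked, we pass to a smaller network with no loss of outdegree. The \textit{shortfall} of a network is the sum of $\max\{0,25p-w(z)\}$ over its relays $z$.

\begin{claim}\label{cl:send}
Let $N$ be a sound network, let $x$ be a full vertex and let $0\le j<k$. Suppose that $N$ has at least $4p+m$ exits to each of the labels $1,\dots,j$. Then there are a linked network $N'$ derived from $N$, and $m$ trails of $N$ from $x$ to each of these labels, such that:
\begin{itemize}
\item these $jm$ trails are arc-disjoint from each other and from the trails representing $N'$;
\item $K(N')\le K(N)$, and each non-zero label loses at most $m$ exits and gains none;
\item each full vertex of $N'$ has lost between $0$ and $14m$ in capacity, and $N'$ has shortfall at most $p$.
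\end{itemize}
\end{claim}

\begin{proofclaim}
A \textit{state} consists of a network $M$ derived from $N$, integers $0\le m_1,\dots,m_j\le m$, a set of $t=\sum_i m_i$ \textit{tokens} placed on full vertices of $M$, and some trails of $N$ starting at $x$. Several tokens may share a vertex. There is one trail to each token, and there are $m-m_i$ \textit{delivered} trails to each label $i\in\{1,\dots,j\}$. All these trails are arc-disjoint from each other and from those representing $M$. We impose three conditions.
\begin{itemize}
\item[(S1)] $K(M)\le K(N)$, and the number of exits to a non-zero label in $M$ is the number in $N$ minus the number of trails delivered to that label.
\item[(S2)] The full vertices of $M$ have the same capacity and outdegree as in $N$, and the shortfall of $M$ is at most the number of delivered trails.
\item[(S3)] There is an admissible partial flow, in the sense that we now define.
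\end{itemize}

Form a digraph $G$ from the split digraph of $M$ as follows. Keep only $14m$ inner arcs at each vertex, and keep only the labels $1,\dots,j$. Add a source $\alpha$ with one arc to $v^+$ for each token on $v$, and a sink $\omega$ with $m_i$ arcs from each label $i$. A \textit{partial flow} is a set $F$ of arcs of $G$ in which indegree equals outdegree at every node other than $\alpha$ and $\omega$, with at most one exception. The exception, called the \textit{loose end}, must be a node $v^-$ or $v^+$ whose indegree exceeds its outdegree by one.

Let $M-F$ be obtained from $M$ by deleting the arcs in $F$, lowering the capacity of each full vertex by the number of its inner arcs in $F$, and lowering that of each relay by the number of its exits in $F$. The defect of a full vertex grows by at most the number of tokens on it. So $M-F$ has defect at most $11p$ and shortfall at most $jm\le p$, and its full vertices have capacity at least $35p-14m\ge 25p$. Thus it is a network. It has at least $4p$ exits to each of $1,\dots,j$. We call $F$ \textit{admissible} if $M-F$ is linked.

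Taking $M=N$ with $jm$ tokens on $x$ gives a state, the empty flow being admissible. Choose a state for which the number of vertices of $M$ plus the number of its full vertices is minimum, and write $V=V(M)$.

We first show that $G$, with unit arc capacities, has a flow of value $t$ from $\alpha$ to $\omega$. Otherwise some set $X$ containing $\alpha$ but not $\omega$ is left by fewer than $t$ arcs. Then $u^+\in X$ for some vertex $u$ carrying a token. Put $B=\{v:v^-\in X\}$ and let $F_0$ be admissible. In $M-F_0$, the vertex $u$ has at most $w(u)$ exits and fewer than $p$ arcs to $V\setminus B$, so $B$ is large by \eqref{eq:large}. From a routing from $B$ in $M-F_0$, keep $4p$ paths to each label $i\in\{1,\dots,j\}\setminus X$, and give each path weight $m/(4p)$. Each vertex carries weight at most $55m/4<14m$. So we have a feasible fractional flow in $G$ which starts in $X$ and brings $m$ units to each of these labels. Counting also the $m_i$ arcs from each label $i\in X$ to $\omega$, we see that at least $t$ arcs leave $X$, a contradiction.

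Let $F^*$ be the arc set of an integral flow of value $t$ with as few arcs as possible. Give length $1$ to the arcs outside $F^*$, and reverse the arcs of $F^*$, giving them length $-1$. There is no negative cycle. So shortest distances provide a function $\pi$ on the nodes such that
\[
c(yz):=1+\pi(y)-\pi(z)\quad\text{is $\le 0$ on the arcs of $F^*$ and $\ge 0$ on the other arcs of $G$.}
\]
Choose an admissible partial flow $F$ with as many arcs into $\omega$ as possible, subject to this with $c(F)=\sum_{f\in F}c(f)$ minimum, and subject to this with $|F\triangle F^*|$ minimum. Put $R=M-F$. If $F$ has $t$ arcs into $\omega$, then its paths deliver all the tokens, and $N'=R$ is as required. Suppose that it has fewer. We shall construct a smaller state.

The number $c(F)-|F|$ depends only on the differences between indegree and outdegree in $F$. Hence $F$ has no cycle, since deleting a cycle preserves admissibility. Moreover,
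\begin{equation}\label{eq:chord}
\text{if $F$ contains a path of length greater than one from $y^+$ to $v^-$, then $R$ has no arc $yv$.}
\end{equation}
Otherwise we could replace the path by this arc. The split digraph of $R$ would lose an arc and gain a path with the same ends, so no value of $g$ would decrease, whereas $c(F)$ would.

Adding an arc of $F^*\setminus F$ to $F$, or deleting an arc of $F\setminus F^*$, does not increase $c(F)$ and decreases $|F\triangle F^*|$. So $F$ has a loose end $a$, as otherwise we could add an arc leaving $\alpha$. Let $u$ be the vertex with $a\in\{u^-,u^+\}$. No arc of $F\setminus F^*$ enters $a$, since deleting it would move the loose end and preserve admissibility. Therefore some arc $f\in F^*\setminus F$ leaves $a$.

If $f$ is not an exit, put $F'=F+f$. Suppose that $f$ is an exit to a label $i$. Then $F$ contains all $m_i$ arcs from $i$ to $\omega$, since otherwise we could add one of them together with $f$, and deleting an exit keeps $R$ linked. As $F^*$ also contains exactly $m_i$ exits to $i$, there is an exit $f'\in F\setminus F^*$ to $i$, and we put $F'=F+f-f'$. In both cases $F'$ is a partial flow, $M-F'$ has $K(R)$ exits, and $F'$ is not admissible by the choice of $F$.

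Thus some large set $B$ has $g(B)<K(R)$ in $M-F'$. In passing from $R$ to $M-F'$, only the contribution of $u$ to $g(B)$ can decrease, and only by one. It follows that
\[
u\in B\qquad\text{and}\qquad g(B)=K(R)\ \text{ in $R$}.
\]
From now on, saturation and $B^\circ$ refer to $R$. If $f$ is an inner arc, that is, if $a=u^-$, then $u$ is full and saturated in $B$. If $f$ is an arc $uv$ with $v\in V$, then $v\notin B$. If $f$ is an exit, then the tail of $f'$ is not $u$ and its contribution has not increased, so it is either outside $B$ or a saturated full vertex. In every case $|B|+|B^\circ|$ is less than $|V|$ plus the number of full vertices of $M$. So it suffices to build a state with vertex set $B$ and set of full vertices $B^\circ$. We start from $R[B]$, which is linked and has $K(R)$ exits.

Decompose $F$ into paths starting at $\alpha$. One of them ends at $a$. The others end at $\omega$, and we call them \textit{complete}. A token is \textit{pending} if it does not belong to a complete path. We first move the pending tokens into $B^\circ$ or deliver them, and at the same time label the exits of $R[B]$.

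Form $H$ from $R$ by deleting the arcs from $B^\circ$ to $B$, identifying $B^\circ$ to a single vertex $b$ of infinite capacity, and adding $w(z)$ arcs $bz$ for each $z\in B\setminus B^\circ$, where $w$ is the capacity in $R$. The arcs leaving $b$ correspond bijectively to the exits of $R[B]$. Let $\mathcal L$ consist of the sets which contain $b$ or have at least $4k$ vertices. Comparing contributions gives $g_H(A)=g_R(A)$ if $b\notin A$, and $g_H(A)\ge g_R(B\cup(A\setminus\{b\}))$ if $b\in A$. So condition (a) of Claim~\ref{cl:lovasz} holds. Every active vertex $v\ne b$ is full in $R$. Even after the deletion of $p$ paths, such a vertex has outdegree at least $2w(v)+83p$ and at most $w(v)$ exits. So it remains active, and condition (b) holds as in \eqref{eq:large}.

Assign distinct exits of $H$ to the pending tokens outside $B^\circ$, using only the labels $1,\dots,j$, so that for each $i$ the assigned exits to $i$ and the complete paths through $i$ number at most $m_i$ together. Apply Claim~\ref{cl:lovasz} to these tokens in turn, each time deleting the path obtained. If the path avoids $b$, it delivers its token, and we decrease the corresponding $m_i$. If it passes through $b$, we use its initial part to move the token to a vertex of $B^\circ$, and we set aside the part which starts at $b$. At the end, every set containing $b$ is left by at least as many arcs as there are exits remaining. By Menger's theorem there are arc-disjoint paths from $b$ which use all these exits.

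Together with the parts set aside, we now have arc-disjoint paths from $b$ to all the exits of $R$ which were not used for a delivery. The first arc of each such path corresponds to an exit of $R[B]$, and the path gives a trail of $R$ from the tail of this exit to a label. We label the exit accordingly. The other exits of $R[B]$ are made idle. None of the trails just constructed uses an arc of $F$ or an arc from $B^\circ$ to $B$.

Next we give the arcs of $F$ back to the vertices of $B^\circ$. A complete path which avoids $B^\circ$ delivers its token, and we decrease the corresponding $m_i$. If the path ending at $a$ avoids $B^\circ$, we discard it. Cut every other path of $F$ at the vertices of $B^\circ$, and treat its parts as follows.
\begin{itemize}
\item For a complete path, use the part before the first vertex of $B^\circ$ to move the token to that vertex. For the path ending at $a$, discard this part.
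\item Each part between consecutive vertices of $B^\circ$ becomes a new arc.
\item Let $y$ be the last vertex of $B^\circ$ on a complete path. If the path goes on to a relay $z$ of $M$ with $z\in B$, its last part becomes an arc $yz$ and an exit at $z$, and the capacity of $z$ increases by one. Otherwise its last part becomes an exit at $y$.
\item Let $y$ be the last vertex of $B^\circ$ on the path ending at $a$. If $a\ne y^+$, then $u\in B\setminus B^\circ$, and the last part becomes an arc $yu$.
\end{itemize}
Add these arcs to $R[B]$, give the vertices of $B^\circ$ their capacities in $M$, and call the result $M'$.

Every vertex of $B^\circ$ has the same outdegree in $M'$ as in $M$. No loop was created, because $F$ has no cycle and $a\neq y^-$ for $y\in B^\circ$. Each arc $yv$ of $M'$ with $v\in B$ is an arc of $R$ or comes from a subpath of $F$ from $y^+$ to $v^-$. If all these subpaths are single arcs, there are no more arcs $yv$ in $M'$ than in $M$. Otherwise $R$ has no arc $yv$ by \eqref{eq:chord}, and the number of subpaths is at most the indegree of $v^-$ in $F$, which is at most $14m+1\le15m$. A new relay has capacity at least $25p$, and an old relay has lost one unit for each newly delivered complete path through it. So $M'$ is a network derived from $M$, and it satisfies (S2).

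The exits of $M'$ are the $K(R)$ exits of $R[B]$ and one for each complete path meeting $B^\circ$. Our labelling therefore gives (S1). Finally, these complete paths form a partial flow $F''$ for $M'$; the way we assigned exits to the pending tokens ensures that enough arcs into $\omega$ remain. The network $M'-F''$ contains $R[B]$, has the same exits, and has capacities at least as large. So it is linked, and (S3) holds. We have obtained a smaller state, a contradiction.
\end{proofclaim}

We can now prove the theorem. We show by induction on $j=0,\dots,k$ that there are distinct vertices $x_1,\dots,x_j$ of $D$ and a sound network $N$ with $V(N)\subseteq V(D)$ such that:
\begin{itemize}
\item[(i)] $N$ has at most $72jp$ exits, at least $5p-jm$ to each of the labels $1,\dots,j$, and none to larger labels;
\item[(ii)] none of $x_1,\dots,x_j$ is full, and every full vertex has capacity between $50p-14jm$ and $50p$;
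\item[(iii)] $D$ has a family of arc-disjoint trails consisting of $m$ trails from $x_{i'}$ to $x_i$ whenever $1\le i<i'\le j$, and of one trail for each arc of $N$ other than the idle exits, with the same ends as this arc, where the label $i$ stands for $x_i$.
\end{itemize}
For $j=0$ take $N=D$ with no exits, all vertices being full of capacity $50p$. The defect is zero because all outdegrees are at least $200p$.

Suppose that the statement holds for some $j<k$. Apply Claim~\ref{cl:receive} and let $x_{j+1}=x$ be the vertex it provides. By (ii), $x$ differs from $x_1,\dots,x_j$. Raise the capacity of $x$ by $5p$, and add $5p$ exits from $x$ to the label $j+1$, represented by trails of length zero. This increases $g(B)$ by $5p$ when $x\in B$. So the network is still linked by the choice of $x$, and it is sound. Since $5p-jm\ge4p+m$, Claim~\ref{cl:send} applies. It gives $m$ trails from $x$ to each of $x_1,\dots,x_j$, and a linked network $N'$ with at most $72jp+5p$ exits. The full vertices of $N'$ have capacity at least $50p-14(j+1)m\ge36p$.

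It remains to restore soundness and to make sure that $x$ is no longer full. Form $N^+$ by adding idle exits to $N'$. At each full vertex add as many as its defect. At each relay of capacity below $25p$ add enough to bring its capacity to $25p$. If $x$ is a full vertex of $N'$, add $w(x)$ more at $x$. At most $11p+p+55p=67p$ exits are added. Let $B$ be a large set minimising $g$ in $N^+$. The network $N^+[B]$ is linked, and it has $g(B)\le g(V(N^+))\le72(j+1)p$ exits. Its defect is zero and its relays have capacity at least $25p$, so it is sound. The vertex $x$ is either saturated in $B$ or outside $B$, so it is not full in $N^+[B]$. Label the exits of $N^+[B]$ using a routing from $B$ in the linked network $N'$, and make the remaining ones idle. Then $N^+[B]$ is derived from $N'$ and has as many exits to each non-zero label as $N'$. It therefore satisfies (i), (ii) and (iii) for $j+1$.

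For $j=k$, replace each trail from $x_{i'}$ to $x_i$ in (iii) by a path contained in it with the same ends. This gives an immersion of $TT_k^m$ in $D$.
\end{proof}

\end{document}
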